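\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Lower bounds beyond a blow-up time]{Lower bounds beyond a Navier-Stokes blow-up time from one Carleman inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Ba25}, Barker proved lower bounds at and beyond a blow-up time for potentially singular solutions of the 3D Navier-Stokes equations with approximately axisymmetric initial data. We give a short proof of these theorems.

One Carleman inequality, weighted by a Gaussian with an accelerating centre, carries vorticity concentration directly from an epoch of regularity to the final time. It replaces three applications of two Carleman inequalities, the pigeonholing between them and an iteration in time. The argument also improves the double exponential lower bound of \cite{Ba25} to a single exponential one.
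\end{abstract}

\maketitle

\section{Introduction}
Suppose that a solution of the Navier-Stokes equations
\begin{equation}\label{eq:NSE}
v_t-\Delta v+v\cdot\nabla v+\nabla\pi=0,\qquad \dv v=0,\qquad v(\cdot,0)=v_0
\end{equation}
on $\R^3\times(0,\infty)$ has a singularity at time $T^*$. How small can it be at a given time $T$? The backward uniqueness method of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS03} shows that it cannot vanish identically at the first blow-up time. Tao \cite{Ta21} made that method quantitative, and Barker and Prange \cite{BP21} obtained a triple exponentially small lower bound on $v(\cdot,T^*)$ for $L^3$ data.

Motivated by Hou's computations \cite{hou}, Barker \cite{Ba25} then considered approximately axisymmetric data. He proved a single exponential lower bound for $T\in[T^*,(1+\lambda_0)T^*]$, where $\lambda_0=1/128000000$. For $H^1$ data he also proved a double exponential bound at every time at which blow-up is possible. We reprove both results in a stronger form.

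\subsection{Main results}
The terminology is recalled in Section \ref{sec:notation}.

\begin{theorem}\label{thm:one}
There is a universal constant $M_0$, and for each $p\in(3,\infty]$ there are constants $0<c_0(p)<c_1(p)$ and $c_2(p)$, with the following property. Let $v$ be a suitable weak Leray-Hopf solution whose initial data is approximately axisymmetric and satisfies
\begin{equation}\label{eq:data}
\|v_0\|_{L^3(\R^3)}+\big\||x_3|^{1-\frac3p}v_0\big\|_{L^p(\R^3)}\le M,\qquad M\ge M_0.
\end{equation}
If $v$ has a singular point at time $T^*$, then
\begin{equation}\label{eq:lower}
\int_{M^{c_0(p)}\sqrt T<|y|<M^{c_1(p)}\sqrt T}|v(y,T)|\,dy\ge Te^{-M^{c_2(p)}}
\end{equation}
for every $T\in[M^{-10}T^*,M^{10}T^*]$.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $v$ and $M$ satisfy the assumptions of Theorem \ref{thm:one} up to \eqref{eq:data}. Suppose also that $\|v_0\|_{H^1(\R^3)}\le M$ and that $v$ is not smooth on $\R^3\times(0,\infty)$. Then \eqref{eq:lower} holds for every $T\in[M^{-5},M^5]$, and this interval contains $(1+\lambda_0)T^*$ for every singular time $T^*$. In particular,
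\begin{equation}\label{eq:noref}
\int_{M^{c_0(p)-3}<|y|<M^{c_1(p)+3}}|v(y,T)|\,dy\ge e^{-M^{c_2(p)+1}}\qquad\forall T\in[M^{-5},M^5].
\end{equation}
\end{theorem}

Theorem \ref{thm:one} contains \cite[Theorem 1]{Ba25}, and Theorem \ref{thm:two} contains both assertions of \cite[Theorem 2]{Ba25}. In the analogue of \eqref{eq:noref} proved there, the outer radius is $e^{M^{c_4(p)}}$ and the lower bound is $\exp(-\exp(M^{c_5(p)}))$.

We also recover the application to blow-up from the right.

\begin{theorem}\label{thm:right}
Let $v$ be a suitable weak Leray-Hopf solution that is smooth on $\R^3\times(0,T^*)$ and singular at $(0,T^*)$.
\begin{enumerate}
\item[(i)] Let $q\in(3,\infty]$ and $0<c<\frac12(1-\frac3q)$. Suppose that
\[
|x||v(x,t)|\le\big(c\log\tfrac1{T^*-t}\big)^{1/1874}
\]
for all $x$ and all $t\in(T^*-\varepsilon,T^*)$. Then
\[
\|v(\cdot,T^*+d)\|_{L^q(\R^3)}\ge d^{-\frac12(1-\frac3q)+c}\qquad\text{for }0<d<d_0(c,\varepsilon).
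\]
\item[(ii)] Suppose instead that $|x||v(x,t)|\le(\log\log\frac1{T^*-t})^{1/1876}$ there. Then
\[
\int_{\R^3}|v(x,T^*+d)|^3dx\ge\big(\log\tfrac1d\big)^{1-o(1)}\qquad\text{as }d\downarrow0.
\]
\end{enumerate}
\end{theorem}

All three theorems follow from the next one, which assumes no symmetry.

\begin{theorem}\label{thm:general}
Let $\alpha\in(0,1]$, let $M$ exceed a universal constant, and put $N:=M^{1/\alpha}$. Let $v$ be a suitable weak Leray-Hopf solution with
\begin{equation}\label{eq:H}
\|v_0\|_{L^{3,\infty}(\R^3)}\le M,\qquad \|v_0\|_{L^3(B(x,r))}\le M\Big(\frac r{|x|}\Big)^{\alpha}\quad\text{whenever }|x|\ge4r.
\end{equation}
If $v$ has a singular point at time $T^*$, then
\begin{equation}\label{eq:general}
\int_{N^{32}\sqrt T<|x|<N^{800}\sqrt T}|v(x,T)|\,dx\ge Te^{-N^{1600}}\qquad\forall T\in[M^{-1}T^*,MT^*].
\end{equation}
\end{theorem}

\subsection{Comparison with previous literature and strategy}
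\subsubsection{Transferring concentration to the final time}
We keep the geometry of \cite{Ta21}, \cite{BP21} and \cite{Ba25}. The solution is controlled everywhere during a short epoch, and outside a ball until time $T$. The singularity forces some vorticity to lie in the ball during the epoch.

Those papers transfer this vorticity in three steps, as does the recent work \cite{BPo26}. Unique continuation gives a Gaussian lower bound far from the ball. A backward uniqueness inequality on an annulus then leads to a dichotomy. One case of the dichotomy needs pigeonholing in radius, time and position, followed by unique continuation once more. To reach times far beyond $T^*$, the last two steps are iterated in \cite{Ba25}, which costs an exponential.

Proposition \ref{pro:transfer} makes the transfer in one step. We multiply the backward heat kernel by $e^{\ell(t)x_1+\mu(t)}$, with $\ell=\mu=0$ at the start of the epoch. The growth of $\ell$ produces positivity in the Carleman inequality, and we spend it on making $\mu$ very negative. Halfway through the epoch the weight is already so small on the ball that the solution can be cut off there. On the other hand, $\mu$ initially increases very fast. This makes the initial boundary term dominate every error, so the final boundary term cannot be too small.

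The commutator computation in Lemma \ref{lem:carleman} is standard; see \cite[Lemma 4.1]{Ta21} and \cite[Lemma 2]{EKPV}. Weighting by the backward heat kernel goes back at least to Poon \cite{Po96}. Gaussian weights whose centre moves quadratically in time were used by Escauriaza, Kenig, Ponce and Vega \cite{EKPV} for Hardy's uncertainty principle. Wu and Wang \cite{WW} proved qualitative backward uniqueness in cones with a single Carleman inequality. To our knowledge, the weight \eqref{eq:weight} and its use across the epoch and the exterior region at once are new.

\subsubsection{Regularity and concentration}
Exterior regularity and concentration both come from Lemma \ref{lem:local}. This is an elementary relative of local-in-space smoothing \cite{JS14}, \cite{KMT21}; compare also \cite[Theorems C--D]{CKN}. Deriving concentration from smoothing by contraposition is the method of \cite{BP21}. The energy bound uses Calder\'on's splitting \cite{Ca90}. That such a bound should be polynomial in $M$ is an observation of \cite{Ba25}, and so is the use of vertical decay together with Palasek's rotation argument \cite{Pa21}.

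Apart from textbook facts, we quote only $\varepsilon$-regularity and, for Theorem \ref{thm:two}, Leray's theory of strong solutions. No result of \cite{Ba25} is used.

\subsection{Remarks}
\subsubsection{Range of times and exponents}
Condition \eqref{eq:H} persists when $M$ is increased. Replacing $M$ by $\max(M,T/T^*,T^*/T)$ therefore gives a lower bound at every $T>0$. We have not optimized the exponents, and our values of $c_1(p)$ and $c_2(p)$ are larger than those produced by the proof in \cite{Ba25}.

\subsubsection{The $L^3$ rate from the right}
The second part of \cite[Theorem 3]{Ba25} is printed with the lower bound $(\log\frac1d)^{1/2}$ for the $L^3$ norm itself. The last estimate in its proof gives the bound in Theorem \ref{thm:right}(ii), which concerns the cube of the norm. We do not claim the printed exponent. Theorems \ref{thm:one}--\ref{thm:two} are independent of this point.

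\subsection{Notation}\label{sec:notation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ universal. Throughout, $M$ is larger than a universal constant, independent of $p$ and $\alpha$. We put $Q((x,t),r):=B(x,r)\times(t-r^2,t)$, $\omega:=\curl v$ and $P:=\partial_t-\Delta$. We abbreviate $v(\cdot,t)$ to $v(t)$ and $\|\cdot\|_{L^q(\R^3)}$ to $\|\cdot\|_q$. The bound $\|f\|_{L^{3,\infty}}\le M$ means that $|\{|f|>s\}|\le M^3s^{-3}$ for all $s>0$.

The following definitions are those of \cite{Ba25}. A field $f$ is \emph{approximately axisymmetric} if $C^{-1}\phi\le|f|\le C\phi$, where $C$ is universal and the scalar function $\phi$ is invariant under rotations about the $x_3$-axis. A \emph{suitable weak Leray-Hopf solution} is a distributional solution $v\in C_w([0,\infty);L^2_\sigma)\cap L^2(0,\infty;\dot H^1)$ of \eqref{eq:NSE} that satisfies the global energy inequality from time $0$ and the local energy inequality. In particular $v(t)\to v_0$ in $L^2$ as $t\downarrow0$. As usual, we fix the free function of time in the pressure by taking $\pi=\mathcal R_i\mathcal R_j(v_iv_j)$, with $\mathcal R_i$ the Riesz transforms. A point $z$ is \emph{singular} if $v\notin L^\infty(Q(z,r))$ for all small $r$.

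We call $v$ \emph{regular} on a set if every $\nabla^kv$ is bounded and continuous there. By the vorticity equation
\begin{equation}\label{eq:vort}
P\omega=\omega\cdot\nabla v-v\cdot\nabla\omega,
\end{equation}
the same is then true of every $\nabla^k\partial_t\omega$. Finally, \eqref{eq:H} and \eqref{eq:general} are invariant under the scaling $v\mapsto\lambda v(\lambda x,\lambda^2t)$.

\section{A quantitative region of regularity}
In this section and the next, $v$ is a suitable weak Leray-Hopf solution satisfying \eqref{eq:H}, and $N=M^{1/\alpha}\ge M$. We use the $\varepsilon$-regularity theorem of \cite{CKN} in the form \cite[Lemma 2.2]{ESS03}. The version below follows from that one by scaling and H\"older's inequality.

\begin{proposition}[$\varepsilon$-regularity]\label{pro:CKN}
There are universal constants $\varepsilon_0>0$ and $C_k$ such that, if $(v,\pi)$ is a suitable weak solution in $Q(z,r)$ and
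\[
r^{-5/3}\iint_{Q(z,r)}\big(|v|^{10/3}+|\pi|^{5/3}\big)\le\varepsilon_0,
\]
then on $\overline{Q(z,r/2)}$ every $\nabla^kv$, $k\ge0$, is continuous and $|\nabla^kv|\le C_kr^{-k-1}$.
\end{proposition}

\begin{lemma}[Energy bound]\label{lem:energy}
For every $S>0$,
\[
\int_0^S\!\!\int_{\R^3}\big(|v|^{10/3}+|\pi|^{5/3}\big)\lesssim M^{20/3}S^{5/6}.
\]
\end{lemma}

\begin{proof}
By scaling, let $S=1$. With $\mathbb P$ the Leray projection, put
\[
b_0:=\mathbb P\big(v_0\mathbf 1_{\{|v_0|\le1/M\}}\big),\qquad b:=e^{t\Delta}b_0,\qquad a:=v-b.
\]
The weak $L^3$ bound gives $\|a(0)\|_2^2\lesssim M^4$ and $\|b_0\|_q^q\lesssim M^{6-q}$ for $q=\frac{10}3,4,6$. The case $q=6$ gives $\|b(t)\|_\infty\lesssim t^{-1/4}$.

Since $b$ is in the energy class and in $L^2_tL^\infty_x$, we may test \eqref{eq:NSE} with $b$. Combine the result with the energy inequality for $v$, the energy equality for $b$ and the identity $\int(v\cdot\nabla b)\cdot b=0$. This yields
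\[
\|a(t)\|_2^2+2\int_0^t\|\nabla a\|_2^2\le\|a(0)\|_2^2+2\int_0^t\!\!\int_{\R^3}(v\cdot\nabla a)\cdot b.
\]
The last term is at most $\int_0^t(\|\nabla a\|_2^2+2\|b\|_\infty^2\|a\|_2^2+2\|b\|_4^4)$. By Gr\"onwall's lemma,
\[
\sup_{0\le t\le1}\|a(t)\|_2^2+\int_0^1\|\nabla a\|_2^2\lesssim M^4.
\]
Interpolation gives $\|a\|_{L^{10/3}(\R^3\times(0,1))}\lesssim M^2$, and $b$ obeys the same bound. The Calder\'on-Zygmund inequality handles $\pi$.
\end{proof}

\begin{lemma}[Small local energy implies regularity]\label{lem:local}
Let $S>0$ and $0\le t_0\le S/2$, and suppose that $v(t)\to v(t_0)$ in $L^2_{\rm loc}$ as $t\downarrow t_0$. If
\[
\int_{B(x_0,2M^{10}\sqrt S)}|v(x,t_0)|^2dx\le M^{-1}\sqrt S,
\]
then $v$ is regular on $\overline{Q((x_0,S),\sqrt S/4)}$, with $|\nabla^kv|\lesssim_kS^{-\frac{k+1}2}$ there. Moreover,
\[
S^{\frac{k+1}2}|\nabla^kv(x_0,S)|\le\tfrac14\qquad\text{for }k=0,1,2.
\]
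\end{lemma}

\begin{proof}
Only Lemma \ref{lem:energy} will be used, so we may take $S=1$ and $x_0=0$. Put $\rho:=M^{10}$. Apply the local energy inequality from time $t_0$, with a spatial cut-off that equals $1$ on $B(0,\rho)$ and is supported in $B(0,2\rho)$. H\"older's inequality and Lemma \ref{lem:energy} give
\begin{align*}
\sup_{t_0\le t\le1}\int_{B(0,\rho)}|v(t)|^2&+\int_{t_0}^1\!\int_{B(0,\rho)}|\nabla v|^2\\
&\lesssim M^{-1}+\int_0^1\!\!\int_{B(0,2\rho)}\Big(\frac{|v|^2}{\rho^2}+\frac{|v|^3+|\pi||v|}\rho\Big)\\
&\lesssim M^{-1}+\rho^{-4/5}M^4+\rho^{-7/10}M^6\lesssim M^{-1}.
\end{align*}
Hence $\|v\|_{L^{10/3}(B(0,\rho)\times(t_0,1))}\lesssim M^{-1/2}$. On $B(0,1)$ we have
\[
\big|\pi-\mathcal R_i\mathcal R_j(v_iv_j\mathbf 1_{B(0,\rho)})\big|\lesssim\int_{|y|>\rho}\frac{|v(y,t)|^2}{|y|^3}\,dy\lesssim\rho^{-9/5}\|v(t)\|_{10/3}^2.
\]
Therefore $\|\pi\|_{L^{5/3}(B(0,1)\times(t_0,1))}\lesssim M^{-1}+M^{-14}$. Proposition \ref{pro:CKN} on $Q((0,1),\frac12)$ now gives the first assertion. For the second, interpolate on $B(0,\frac14)$ between $|\nabla^3v(1)|\lesssim1$ and $\|v(1)\|_{L^2(B(0,1))}\lesssim M^{-1/2}$, and take $M$ large.
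\end{proof}

\begin{proposition}[Exterior regularity]\label{pro:exterior}
The region $\{(x,t):t>0,\ |x|>N^{17}\sqrt t\}$ contains no singular points. In it, every $\nabla^kv$ is continuous, $t^{\frac{k+1}2}|\nabla^kv|\lesssim_k1$, and
\[
t^{\frac{k+1}2}|\nabla^kv(x,t)|\le\tfrac14\qquad\text{for }k=0,1,2.
\]
\end{proposition}

\begin{proof}
Let $(x,t)$ lie in the region and put $r:=2M^{10}\sqrt t$. Then $r/|x|\le2N^{-7}$, so \eqref{eq:H} gives
\[
\int_{B(x,r)}|v_0|^2\lesssim r\|v_0\|_{L^3(B(x,r))}^2\lesssim rM^{-12}\lesssim M^{-2}\sqrt t.
\]
Apply Lemma \ref{lem:local} with $t_0=0$ and $S=t$. Applying it also with $S$ slightly larger than $t$ gives continuity in a full neighbourhood of $(x,t)$.
\end{proof}

\section{An epoch of regularity with vorticity concentration}

\begin{proposition}\label{pro:epoch}
Suppose that $(x_*,1)$ is a singular point, and put $\sigma:=N^{-43}$. Then there is $t_0\in[\sigma,M^{-1}-2\sigma]$ such that $v$ is regular on $\R^3\times[t_0,t_0+2\sigma]$,
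\begin{equation}\label{eq:epoch}
(3\sigma)^{\frac{k+1}2}|\nabla^kv|\le\tfrac14\quad\text{on }\R^3\times[t_0,t_0+2\sigma]\quad\text{for }k=0,1,2,
\end{equation}
and
\begin{equation}\label{eq:conc}
\int_{B(0,N^{33})}|\omega(x,t_0)|^2dx\ge M^{-22}.
\end{equation}
\end{proposition}

\begin{proof}
Put $r:=M^{-21}$. By Lemma \ref{lem:energy} with $S=1/M$ and the pigeonhole principle, some interval $I=(t_1-r^2,t_1)\subset(0,1/M)$ satisfies
\[
\int_I\int_{\R^3}\big(|v|^{10/3}+|\pi|^{5/3}\big)\lesssim M^{41/6}r^2=M^{-1/6}r^{5/3}.
\]
So Proposition \ref{pro:CKN} applies on every cylinder $Q((x,t_1),r)$. Thus $v$ is regular on $\R^3\times[t_1-r^2/4,t_1]$, with $|\nabla^kv|\le C_kr^{-k-1}$. By the same integral bound we can choose $t_0\in(t_1-r^2/4,t_1-r^2/8)$ with $\|v(t_0)\|_{10/3}\lesssim M^{41/20}$. Since $\sigma\le r^2/M$, this proves everything except \eqref{eq:conc}.

Let $u:=v(t_0)$. As $(x_*,1)$ is singular, the hypothesis of Lemma \ref{lem:local} must fail for $x_0=x_*$ and $S=1$. Put $L:=M^{32}$, and take $\eta\in C_c^\infty(B(x_*,2L))$ with $\eta=1$ on $B(x_*,L)$, $0\le\eta\le1$ and $|\nabla\eta|\lesssim L^{-1}$. The H\"older and Sobolev inequalities give
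\begin{align*}
M^{-1/2}&\le\|u\|_{L^2(B(x_*,2M^{10}))}\lesssim M^{10}\|\eta u\|_6\\
&\lesssim M^{10}\big(\|\curl(\eta u)\|_2+\|\dv(\eta u)\|_2\big)\\
&\lesssim M^{10}\|\omega(t_0)\|_{L^2(B(x_*,2L))}+M^{10}L^{-2/5}\|u\|_{10/3}.
\end{align*}
The last term is $\lesssim M^{-3/4}$ and can be absorbed. Finally, $|x_*|\le N^{17}$ by Proposition \ref{pro:exterior}, so $B(x_*,2L)\subset B(0,N^{33})$.
\end{proof}

\section{The Carleman inequality and quantitative backward uniqueness}
This section is linear and independent of the previous ones.

\begin{lemma}\label{lem:carleman}
Let $g(x,t)$ be smooth on $\R^3\times[t_1,t_2]$, with $\nabla^2g=-\kappa(t)\,\mathrm{Id}$ and $\kappa>0$. Let $w$ be a vector field for which all $\nabla^kw$ and $\nabla^k\partial_tw$ are bounded and continuous. Put
\[
F:=\partial_tg+\Delta g+|\nabla g|^2,\qquad D(t):=\int_{\R^3}\big(|\nabla w|^2-\tfrac12F|w|^2\big)e^g\,dx.
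\]
Then
\[
D'\le\int_{\R^3}\big(2\kappa|\nabla w|^2-\tfrac12(PF)|w|^2+\tfrac12|Pw|^2\big)e^g\,dx.
\]
\end{lemma}

\begin{proof}
The Gaussian decay of $e^g$ justifies all integrations by parts. Define
\begin{gather*}
\langle u,w\rangle:=\int u\cdot w\,e^g\,dx,\qquad \mathcal L:=\Delta+\nabla g\cdot\nabla,\\
\mathcal S:=\mathcal L+\tfrac12F,\qquad\mathcal A:=P+\mathcal S=\partial_t+\nabla g\cdot\nabla+\tfrac12F.
\end{gather*}
Then $\langle\mathcal Lu,w\rangle=-\int\nabla u:\nabla w\,e^g$, so $\mathcal S$ is symmetric and $D=-\langle\mathcal Sw,w\rangle$. The definition of $F$ gives $\frac d{dt}\langle u,w\rangle=\langle\mathcal Au,w\rangle+\langle u,\mathcal Aw\rangle$. Since $[\mathcal A,\mathcal S]=[P,\mathcal S]$, it follows that
\[
D'=-\langle[P,\mathcal S]w,w\rangle-2\langle\mathcal Sw,\mathcal Aw\rangle.
\]
Using $\nabla F=\nabla\partial_tg-2\kappa\nabla g$, we compute
\[
[P,\mathcal S]w=\nabla\partial_tg\cdot\nabla w+2\kappa\Delta w+\tfrac12(PF)w-\nabla F\cdot\nabla w=2\kappa\mathcal Lw+\tfrac12(PF)w.
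\]
To conclude, note that $-4\,\mathcal Sw\cdot\mathcal Aw\le|\mathcal Aw-\mathcal Sw|^2=|Pw|^2$.
\end{proof}

\begin{proposition}[Transfer of concentration]\label{pro:transfer}
Let $\tau>0$ be smaller than a universal constant, let $3\tau\le T\le\frac12$, and put
\[
\Omega:=\big(\R^3\times[\tau,3\tau]\big)\cup\big(\{|x|\ge1\}\times[\tau,T]\big).
\]
Let $\omega:\Omega\to\R^3$ be such that all $\nabla^k\omega$ and $\nabla^k\partial_t\omega$ are bounded and continuous. Suppose that on $\Omega$
\begin{equation}\label{eq:diffineq}
t|\omega|+t^{3/2}|\nabla\omega|\le1,\qquad|P\omega|\le t^{-1/2}|\nabla\omega|+t^{-1}|\omega|.
\end{equation}
If $\int_{|x|<1}|\omega(x,\tau)|^2dx\ge1$, then
\[
\int_{1<|x|<2\tau^{-7}}|\omega(x,T)|^2dx\ge\exp(-\tau^{-14}).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the cut-off.}
Take $\eta\in C_c^\infty(B(0,2))$ with $\eta=1$ on $B(0,\frac32)$. Take a smooth $\zeta(t)$ with $\zeta=0$ for $t\le2\tau$, $\zeta=1$ for $t\ge\frac52\tau$ and $|\zeta'|\lesssim\tau^{-1}$. Both take values in $[0,1]$. Put $w:=(1-\eta\zeta)\omega$, extended by zero to $\R^3\times[\tau,T]$.

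Outside $\mathcal K:=B(0,2)\times[2\tau,T]$ we have $w=\omega$. On $\mathcal K$, \eqref{eq:diffineq} gives $|Pw|\lesssim\tau^{-2}$. Hence
\begin{equation}\label{eq:Pw}
\tfrac12|Pw|^2\le t^{-1}|\nabla w|^2+t^{-2}|w|^2+C\tau^{-4}\mathbf 1_{\mathcal K}.
\end{equation}

\textbf{Step 2: the weight.}
Put $\Lambda:=\tau^{-7}$, $\Gamma:=\tau^{-11}$ and $m(t):=(1-t)/t$. Define
\begin{equation}\label{eq:weight}
\begin{gathered}
e^{g(x,t)}:=(1-t)^{-3/2}\exp\Big(-\frac{|x|^2}{4(1-t)}+\ell(t)x_1+\mu(t)\Big),\\
\ell(t):=\frac{\Lambda(t^2-\tau^2)}{2(1-t)},\qquad\mu(t):=\int_\tau^t\Big(\frac{\Gamma s}{m(s)}-\ell(s)^2\Big)ds.
\end{gathered}
\end{equation}
This is a Gaussian centred at $\Lambda(t^2-\tau^2)e_1$, with $2\kappa=1/(1-t)$. Direct differentiation gives $F=(\ell'-\frac\ell{1-t})x_1+\ell^2+\mu'$. The functions $\ell$ and $\mu$ were chosen so that
\begin{equation}\label{eq:mF}
mF=\Lambda x_1+\Gamma t.
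\end{equation}
For $\tau\le t\le\frac12$ we have $\frac12\Lambda(t-\tau)^2\le\ell(t)\le\Lambda t^2$. For $2\tau\le t\le T$ and small $\tau$, it follows that
\begin{equation}\label{eq:negative}
2\ell+\mu\le2\Lambda t^2+\Gamma t^3-\frac{\Lambda^2(t-\tau)^5}{20}\le t^5\Big(2\tau^{-10}+\tau^{-13}-\frac{\tau^{-14}}{640}\Big)\le0.
\end{equation}
In particular, $e^g\le3$ on $\mathcal K$.

\textbf{Step 3: almost monotonicity.}
Consider
\[
E(t):=m(t)D(t)=\int_{\R^3}\big(m|\nabla w|^2-\tfrac12(\Lambda x_1+\Gamma t)|w|^2\big)e^g\,dx.
\]
We have $m'+2\kappa m=-m/t$, and $m'F+mPF=P(mF)=\Gamma$ by \eqref{eq:mF}. Lemma \ref{lem:carleman} therefore gives
\[
E'\le\int_{\R^3}\Big(-\frac mt|\nabla w|^2-\frac\Gamma2|w|^2+\frac m2|Pw|^2\Big)e^g\,dx.
\]
Now insert \eqref{eq:Pw}. The gradient terms cancel, and $m/t^2\le\tau^{-3}\le\Gamma/2$. Only the integral over $\mathcal K$ remains, so $E'\lesssim\tau^{-5}$.

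At $t=\tau$ we have $w=\omega$ and $\ell=\mu=0$. Thus $e^g\le3e^{-|x|^2/4}$ everywhere and $e^g\ge\frac12$ on $B(0,1)$. By \eqref{eq:diffineq} and the assumed concentration,
\[
E(\tau)\le C\tau^{-4}+C\Lambda\tau^{-2}-\tfrac14\Gamma\tau\le C\tau^{-9}-\tfrac14\tau^{-10}.
\]
For small $\tau$ we conclude that $E(T)\le-1$. Consequently,
\begin{equation}\label{eq:final}
\int_{\R^3}(\Lambda|x|+\Gamma)|w(x,T)|^2e^{g(x,T)}dx\ge2.
\end{equation}

\textbf{Step 4: removing the weight.}
We have $0\le\ell(T)\le\Lambda/4$, and $\mu(T)\le0$ by \eqref{eq:negative}. Hence
\[
e^{g(x,T)}\le3\exp\big(\tfrac14(\Lambda|x|-|x|^2)\big).
\]
For $|x|\ge2\Lambda$ this is at most $3e^{-|x|^2/8}$. As $|w|\le\tau^{-1}$, that region contributes at most $1$ to \eqref{eq:final} when $\tau$ is small. For $|x|<2\Lambda$ we have
\[
(\Lambda|x|+\Gamma)e^{g(x,T)}\le3(2\Lambda^2+\Gamma)e^{\Lambda^2/16}\le e^{\Lambda^2}.
\]
Since $w(T)=(1-\eta)\omega(T)$ vanishes on $B(0,\frac32)$, the proposition follows.
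\end{proof}

\section{Proof of Theorems \ref{thm:one}, \ref{thm:two} and \ref{thm:general}}
\subsection{Proof of Theorem \ref{thm:general}}
By scaling let $T^*=1$, so that $M^{-1}\le T\le M$. Take $\sigma$ and $t_0$ from Proposition \ref{pro:epoch}, and put
\begin{gather*}
R:=N^{33},\qquad\tau:=\frac\sigma{R^2}=N^{-109},\qquad\tilde T:=\frac{T-t_0+\sigma}{R^2}\in[3\tau,\tfrac12],\\
\tilde v(y,s):=Rv(Ry,R^2s+t_0-\sigma),\qquad\tilde\omega:=\curl\tilde v.
\end{gather*}
Let $\Omega$ be the set in Proposition \ref{pro:transfer}, with $\tilde T$ in place of $T$. Then $\tilde v$ is regular on $\Omega$, and
\[
s^{\frac{k+1}2}|\nabla^k\tilde v(y,s)|\le\tfrac14\quad\text{on }\Omega\quad\text{for }k=0,1,2.
\]
For $s\le3\tau$ this is \eqref{eq:epoch}. For $|y|\ge1$ it follows from Proposition \ref{pro:exterior}, because $R>N^{17}\sqrt T$ and $t_0\ge\sigma$. By \eqref{eq:vort} and the inequality $|\curl u|\le\sqrt2|\nabla u|$, the field $\tilde\omega$ satisfies \eqref{eq:diffineq}. Also, \eqref{eq:conc} gives $\int_{|y|<1}|\tilde\omega(y,\tau)|^2dy\ge RM^{-22}\ge1$. Proposition \ref{pro:transfer} therefore yields
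\[
\int_{R<|x|<2N^{796}}|\omega(x,T)|^2dx\ge R^{-1}e^{-N^{1526}}.
\]

Let $A:=\{N^{32}\sqrt T<|x|<N^{800}\sqrt T\}$, which contains $\{R/2<|x|<3N^{796}\}$. Choose $\psi\in C_c^\infty(A)$ with $0\le\psi\le1$, $|\nabla\psi|\le1$ and $\psi=1$ for $R<|x|<2N^{796}$. By Proposition \ref{pro:exterior}, $|\curl(\psi\omega(T))|\lesssim T^{-1}+T^{-3/2}\lesssim M^{3/2}$. Hence
\[
R^{-1}e^{-N^{1526}}\le\int\psi|\omega(T)|^2=\int v(T)\cdot\curl(\psi\omega(T))\lesssim M^{3/2}\int_A|v(T)|.
\]
Since $T\le M\le N$ and $N$ is large, this implies \eqref{eq:general}.\qed

\subsection{Proof of Theorem \ref{thm:one}}
We verify \eqref{eq:H} with $\alpha:=\min(\frac13,1-\frac3p)$ and with $M^{10}$ in place of $M$. The weak $L^3$ bound is immediate. Let $x=(x',x_3)$ satisfy $|x|\ge4r$.

If $|x'|\ge|x|/2$, then rotating $B(x,r)$ about the axis produces $\lfloor|x'|/r\rfloor\gtrsim|x|/r$ disjoint balls. By approximate axisymmetry, $v_0$ has comparable $L^3$ norms on all of them. Thus
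\[
\|v_0\|_{L^3(B(x,r))}\lesssim M(r/|x|)^{1/3}.
\]
Otherwise $|x_3|\ge|x|/2$, and so $|y_3|\ge|x|/4$ for $y\in B(x,r)$. H\"older's inequality and \eqref{eq:data} then give, uniformly in $p$,
\[
\|v_0\|_{L^3(B(x,r))}\lesssim r^{1-\frac3p}\|v_0\|_{L^p(B(x,r))}\lesssim M(r/|x|)^{1-\frac3p}.
\]
This proves \eqref{eq:H}. Theorem \ref{thm:general} now gives \eqref{eq:lower} for all $T\in[M^{-10}T^*,M^{10}T^*]$, with
\[
c_0(p)=320/\alpha,\qquad c_1(p)=8000/\alpha,\qquad c_2(p)=16000/\alpha.
\]
\qed

\subsection{Proof of Theorem \ref{thm:two}}
We use the following facts from \cite{Le}. Since $\|v_0\|_{H^1}\le M$, the solution $v$ agrees with the strong solution on a maximal interval $[0,T_1)$ with $T_1\gtrsim M^{-4}$. It is smooth on $\R^3\times(0,T_1)$, and if $T_1<\infty$ then $\|v(t)\|_\infty\to\infty$ as $t\uparrow T_1$.

By assumption $T_1<\infty$. We have just checked \eqref{eq:H}, so Proposition \ref{pro:exterior} bounds $v$ outside a fixed ball for $T_1/2\le t\le T_1$. By compactness of the closed ball, $v$ has a singular point at time $T_1$.

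Now let $T^*$ be any singular time, so that $T^*\ge T_1$. The energy inequality gives
\[
\int_0^\infty\!\!\int_{\R^3}\big(|v|^{10/3}+|\pi|^{5/3}\big)\lesssim\|v_0\|_2^{10/3}\le M^{10/3}.
\]
Proposition \ref{pro:CKN} with $r=\sqrt{T^*}$ then forces $T^*\lesssim M^4$. For large $M$ it follows that
\[
(1+\lambda_0)T^*\in[M^{-5},M^5]\subset[M^{-10}T^*,M^{10}T^*].
\]
So Theorem \ref{thm:one} gives \eqref{eq:lower} on $[M^{-5},M^5]$, and \eqref{eq:noref} is an immediate consequence.\qed

\section{Blow-up from the right (Theorem \ref{thm:right})}
Before time $T^*$ the solution is smooth, so it satisfies the local energy identity. Letting the cut-off tend to $1$ gives the global energy equality there. Thus $v(\cdot,t+\cdot)$ is a suitable weak Leray-Hopf solution for each $t\in(0,T^*)$.

Let $d>0$ and $T\ge2d$, and suppose that $t:=T^*+d-T$ is positive. Assume that $|v(x,t)|\le K/|x|$ with $K$ large. Then $v(t)$ satisfies \eqref{eq:H} with $\alpha=1$ and $M=3K$. The solution restarted at $t$ is singular at time $T-d\in[T/2,T]$. Theorem \ref{thm:general} and H\"older's inequality give, for all $q\in[3,\infty]$,
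\begin{equation}\label{eq:restart}
\|v(T^*+d)\|_{L^q(A_T)}\ge(T/2)^{-\frac12(1-\frac3q)}e^{-K^{1700}},
\end{equation}
where $A_T:=\{M^{32}\sqrt T<|x|<M^{800}\sqrt T\}$.

For (i), take $d$ small, $T=2d$ and $K=(c\log\frac1d)^{1/1874}$. Then $e^{-K^{1700}}\ge d^c$, and \eqref{eq:restart} is the claim.

For (ii), take $K=(\log\log\frac1d)^{1/1876}$, which is admissible for every $T\in[2d,\varepsilon]$. As in \cite{Ta21} and \cite{Ba25}, we sum over scales. The annuli $A_T$ with $T=2dM^{1600j}$, $j=0,1,\dots$, are disjoint, and at least $\log(\varepsilon/2d)/(1600\log M)$ of them have $T\le\varepsilon$. By \eqref{eq:restart} with $q=3$,
\[
\int_{\R^3}|v(x,T^*+d)|^3dx\ge\frac{\log(\varepsilon/2d)}{1600\log(3K)}\,e^{-3K^{1700}}=\big(\log\tfrac1d\big)^{1-o(1)},
\]
because $K^{1700}=o(\log\log\frac1d)$.\qed

\end{document}
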